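# Scattering from a Domain Wall in an Arbitrary Gauge Theory

Claude

*Autonomous unpublished manuscript*

**Abstract:** We treat the scattering of bosons from a stable planar domain wall for any compact gauge group, any scalar representation and a general Higgs potential. The wall may follow a curved path in field space, so that longitudinal gauge bosons mix with one another and with physical scalars. We show that the linearized field equations are equivalent to two nonsingular matrix Schrödinger equations, and we connect their solutions to the particles of the two phases. For a thin wall we obtain the scattering matrix in closed form, together with a condition under which it depends only on the gauge boson mass matrices. We then solve exactly two families of walls in the two-doublet electroweak model, in which longitudinal $W$ and $Z$ bosons convert into Higgs bosons.

## 1 Introduction

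A wall between two phases of a gauge theory separates regions with different particle spectra. A scalar on one side may be part of a massive vector boson on the other. Any calculation of the friction on the wall, or of transport across it, must follow this rearrangement.

Farrar and McIntosh [1] did so for the Abelian Higgs model and the standard model by introducing internal modes $h$, $\tau$ and $\lambda$, each obeying a scalar Schrödinger equation. Later work has found the reflection of a single massive vector from a thin wall [2], quantized the internal modes and computed transition radiation [3], and constructed mode expansions in $R_\xi$ gauge [4]. In all of these cases the gauge boson mass matrix is one function of position times a constant matrix. This property generally fails in theories with several Higgs multiplets or large representations. The resulting mixing has been analyzed for Euclidean bounces [5], by a decomposition involving constraints and the inverse mass matrix, but we know of no corresponding scattering theory.

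In section 2 we construct one. All scalars and longitudinal gauge bosons combine into a single gauge-invariant multiplet, whose potential is bounded even where gauge bosons become massless. Our tools are the classical Riccati transformation of a second variation [6] and the partner Hamiltonians of supersymmetric quantum mechanics [7]. Factorizations of this type are familiar for BPS walls [8], where a superpotential provides them. Here stability alone suffices.

In section 3 we discuss bound states and compute the scattering matrix at high energy and for a thin wall. The thin-wall result contains the formula of [2] as its one-channel case, and shows when that formula fails. In section 4 we turn to the two-doublet model and obtain scattering probabilities that are exact at every energy.

## 2 Internal and asymptotic modes

### 2.1 The model

We collect the scalars into a real $N$-component field $\phi$ and take

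$$
\mathcal L=-\tfrac14F^a_{\mu\nu}F^{a\,\mu\nu}+\tfrac12D_\mu\phi\cdot D^\mu\phi-V(\phi),\qquad D_\mu=\partial_\mu-A^a_\mu T^a. \tag{1}
$$

The generators $T^a$ of the compact group $G$ are real and antisymmetric, and they include the gauge couplings. The potential is invariant and twice continuously differentiable.

A wall is a solution $\phi=v(z)$ of $v''=\nabla V(v)$ with limits $v_\pm$ at $z=\pm\infty$. Its current $v'\cdot T^av$ is constant by invariance of $V$ and vanishes at infinity, so $A_\mu=0$ is consistent. We define an $N\times N$ matrix $\Omega$ and an $N\times\dim G$ matrix $K$ by

$$
\Omega(z)=\nabla\nabla V(v(z)),\qquad K(z)\,\alpha=\alpha^aT^av(z). \tag{2}
$$

A subscript $\pm$ denotes a limit at $\pm\infty$. We impose three conditions.

(a) The functions $v$ and $\Omega$ approach their limits exponentially.

(b) Every null vector of $\Omega_\pm$ is a Goldstone direction $Tv_\pm$, where $T$ generates a gauged or global symmetry.

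(c) The wall is stable against scalar perturbations. That is, for all $\eta$ of compact support,

$$
q[\eta]=\int dz\,\bigl(|\eta'|^2+\eta\cdot\Omega\eta\bigr)\ge0. \tag{3}
$$

Condition (c) implies $\Omega_\pm\ge0$. We assume no relation between the unbroken groups of the two phases.

Differentiating the identity $\nabla V\cdot T\phi=0$ gives $\Omega Tv=T\nabla V$. Thus each $Tv$, and in particular each column of $K$, is a bounded solution of the static equation

$$
y''=\Omega y. \tag{4}
$$

We now write $\phi=v+\eta$ and let the indices $i,j=0,1,2$ run along the wall. It is convenient to pair $A_3$ with $\eta$ and to define

$$
X=(A_3,\eta),\qquad \mathcal D\alpha=(\alpha',K\alpha),\qquad \mathcal D^\dagger X=-A_3'+K^T\eta. \tag{5}
$$

Gauge transformations are $\delta X=\mathcal D\alpha$, $\delta A_i=\partial_i\alpha$. With $F_{ij}=\partial_iA_j-\partial_jA_i$, the quadratic Lagrangian is

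$$
\mathcal L_2=-\tfrac14F_{ij}\cdot F^{ij}+\tfrac12(\partial_iX-\mathcal DA_i)\cdot(\partial^iX-\mathcal DA^i)-\tfrac12\mathcal V, \tag{6}
$$

$$
\mathcal V=|\eta'-KA_3|^2+2\eta\cdot K'A_3+\eta\cdot\Omega\eta. \tag{7}
$$

### 2.2 Particles in the two phases

In either phase $\Omega_\pm K_\pm=0$, and the gauge boson mass matrix is $M_\pm^2=K_\pm^TK_\pm$. A unit eigenvector $\xi$ of this matrix with eigenvalue $M^2>0$ has the Goldstone direction

$$
u=K_\pm\xi/M. \tag{8}
$$

This is a unit eigenvector of $K_\pm K_\pm^T$ with the same eigenvalue. The physical scalars are the eigenvectors $u$ of $\Omega_\pm$ with $K_\pm^Tu=0$.

The $N$ eigenvectors of $\Omega_\pm+K_\pm K_\pm^T$ therefore list the scalars and longitudinal vectors of each phase, with their correct masses. We seek an $N$-component field that interpolates between the two lists.

### 2.3 Static perturbations of the wall

We use a standard result on linear differential equations with exponentially convergent coefficients ([6], chapter X). Let $u_l$ be orthonormal eigenvectors of $\Omega_+$ with eigenvalues $m_l^2$. For some $\delta>0$, equation (4) has a basis of solutions which behave at $+\infty$ as

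$$
\begin{aligned}
&e^{\pm m_lz}\bigl(u_l+O(e^{-\delta z})\bigr) &&\text{if } m_l>0,\\
&u_l+O(e^{-\delta z})\quad\text{and}\quad zu_l+O(e^{-\delta z}) &&\text{if } m_l=0.
\end{aligned} \tag{9}
$$

These forms may be differentiated once. There is a similar basis at $-\infty$.

Let $L$ be the space of solutions of (4) that are bounded as $z\to-\infty$. It has dimension $N$ and contains every $Tv$. The Wronskian $y_1\cdot y_2'-y_1'\cdot y_2$ of two of its members is constant and tends to zero at $-\infty$, so it vanishes.

We first show that a nonzero $y\in L$ cannot vanish at any point $z_0$. Suppose it did, so that $y'(z_0)\neq0$. Define $y_\ell=\chi(z/\ell)\,y$ for $z<z_0$ and $y_\ell=0$ for $z>z_0$, where $\chi$ is a smooth cutoff equal to one near the origin. Integration by parts gives

$$
q[y_\ell]=\int_{-\infty}^{z_0}dz\,\bigl(\partial_z\chi(z/\ell)\bigr)^2|y|^2=O(1/\ell).
$$

For a fixed test function $\psi$ and large $\ell$,

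$$
q[y_\ell+\epsilon\psi]=O(1/\ell)+2\epsilon\,y'(z_0)\cdot\psi(z_0)+\epsilon^2q[\psi].
$$

This can be made negative, contrary to (c).

A matrix $Y$ whose columns are a basis of $L$ is therefore invertible everywhere, and we may define

$$
\Lambda=Y'Y^{-1}. \tag{10}
$$

This matrix depends neither on the basis nor on the gauge couplings. The vanishing of the Wronskians, equation (4), and the fact that the columns of $K$ lie in $L$ give, respectively,

$$
\Lambda^T=\Lambda,\qquad \Lambda'+\Lambda^2=\Omega,\qquad K'=\Lambda K. \tag{11}
$$

We also need the limits of $\Lambda$. At $-\infty$ the asymptotic basis shows directly that $\Lambda$ tends exponentially to the nonnegative square root of $\Omega_-$.

At $+\infty$, no member of $L$ can have leading behavior $zu$ with $u\ne0$. Indeed $u=Tv_+$ by (b), and the Wronskian of such a solution with $Tv$ would be $|u|^2$. Every nonzero member of $L$ thus behaves as $e^{\kappa z}(u+O(e^{-\delta z}))$, with $\Omega_+u=\kappa^2u$ and possibly a smaller $\delta$.

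We build a basis of $L$ in order of increasing $\kappa$. At each $\kappa$ the new leading vectors $u$ are linearly independent, since a combination with zero leading vector would have a lower rate. We take them orthonormal. Leading vectors with different $\kappa^2$ are orthogonal because $\Omega_+$ is symmetric. Those with opposite nonzero $\kappa$ are orthogonal because their Wronskian vanishes.

Hence $Y=(\mathcal O+O(e^{-\delta z}))e^{\Delta z}$ and $Y'=(\mathcal O\Delta+O(e^{-\delta z}))e^{\Delta z}$, with $\mathcal O$ orthogonal and $\Delta$ diagonal. It follows that $\Lambda$ converges exponentially at both ends, and by (11)

$$
\Lambda_\pm^2=\Omega_\pm,\qquad \Lambda_\pm K_\pm=0. \tag{12}
$$

### 2.4 Separation of the internal modes

We introduce an operator $Q$ and its adjoint,

$$
QX=\eta'-\Lambda\eta-KA_3,\qquad Q^\dagger\lambda=\bigl(-K^T\lambda,\;-\lambda'-\Lambda\lambda\bigr). \tag{13}
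$$

Equations (11) give

$$
Q\mathcal D=0,\qquad \mathcal V=|QX|^2+(\eta\cdot\Lambda\eta)'. \tag{14}
$$

Thus $QX$ is gauge invariant, and the potential energy is the integral of its square. The equations of motion are

$$
\partial^i(\partial_iX-\mathcal DA_i)+Q^\dagger QX=0,\qquad
\partial^jF_{ji}=\mathcal D^\dagger(\partial_iX-\mathcal DA_i). \tag{15}
$$

Let all fields contain the factor $e^{-i\omega t+ipx}$, with $E^2=\omega^2-p^2>0$. Exactly one gauge transformation of this form makes $\partial^iA_i=0$. In that gauge

$$
A^i=\varepsilon_1^i\tau_1+\varepsilon_2^i\tau_2,\qquad \varepsilon_1=(p,\omega,0)/E,\qquad\varepsilon_2=(0,0,1),
$$

and the first of equations (15) reads $Q^\dagger QX=E^2X$. Its solutions correspond one to one with those of $QQ^\dagger\lambda=E^2\lambda$ through

$$
\lambda=QX/E,\qquad X=Q^\dagger\lambda/E. \tag{16}
$$

By (14) they satisfy $\mathcal D^\dagger X=0$. The second of equations (15) then becomes $\mathcal D^\dagger\mathcal D\tau=E^2\tau$ for $\tau=\tau_1,\tau_2$.

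Multiplying out the operators, we obtain our main result. The solutions of the field equations, modulo gauge transformations, are exactly the solutions of

$$
\boxed{\;
\begin{aligned}
-\tau''+U_\tau\tau&=E^2\tau, & U_\tau&=K^TK,\\
-\lambda''+U_\lambda\lambda&=E^2\lambda, & U_\lambda&=\Lambda^2-\Lambda'+KK^T.
\end{aligned}\;} \tag{17}
$$

No constraint remains. Both potentials are real, symmetric, continuous and exponentially convergent, and $U_\lambda(\pm\infty)=\Omega_\pm+K_\pm K_\pm^T$.

We next check that the restriction to $E^2>0$ loses only finitely many modes. The operator $\mathcal D$ clearly has no normalizable null vector. Neither does $Q^\dagger$: if $\lambda'=-\Lambda\lambda$, then $Y^T\lambda$ is constant, and the constant vanishes for normalizable $\lambda$ because $Y$ is bounded at $-\infty$.

With $H_\tau=\mathcal D^\dagger\mathcal D$ and $H_\lambda=QQ^\dagger$, the maps $\mathcal DH_\tau^{-1/2}$ and $Q^\dagger H_\lambda^{-1/2}$ therefore extend to isometries. Their ranges are orthogonal by (14). Every square-integrable $X$ then has a unique orthogonal decomposition

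$$
X=\mathcal DH_\tau^{-1/2}\vartheta+Q^\dagger H_\lambda^{-1/2}\lambda+X_0,\qquad QX_0=0,\quad \mathcal D^\dagger X_0=0. \tag{18}
$$

The space of $X_0$ is finite-dimensional, since $X_0$ solves a first-order system of ordinary differential equations. Inserting (18) splits the action into three parts:

- Stückelberg vectors $(A_i,\vartheta)$ with mass-squared operator $H_\tau$;
- scalars $\lambda$ with mass-squared operator $H_\lambda$;
- massless scalars $X_0$ confined to the wall, such as the translation mode.

Our set of modes is thus complete.

In the Abelian Higgs model $\Lambda=\operatorname{diag}(v''/v',\,v'/v)$. The second diagonal entry of $U_\lambda$ is then $(ev)^2+2(v'/v)^2-v''/v$, as in [1], and the first is the partner potential of the Higgs mode.

### 2.5 Connection to the asymptotic modes

The coefficients in (16) are bounded, so exponentially small corrections to a plane wave remain exponentially small. We may therefore connect the modes simply by inserting $\lambda=ue^{ikz}$. The matching of divergent fields needed in [1] does not arise.

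If $u$ is a Goldstone direction (8), equations (12) and (16) give

$$
A_3=-\frac ME\,\xi\,e^{ikz},\qquad \eta=-\frac{ik}E\,u\,e^{ikz}. \tag{19}
$$

The gauge transformation $\alpha=(ik/EM)\,\xi\,e^{ikz}$ removes $\eta$. It leaves a vector boson of species $\xi$ with unit amplitude and polarization

$$
\varepsilon_\lambda^\mu=\frac1{ME}\,(k\omega,\;kp,\;0,\;E^2). \tag{20}
$$

We call this polarization longitudinal. It has helicity zero at normal incidence. At other angles it is related to the helicity basis by the kinematic rotation with $\varepsilon_1$ given in [1].

If instead $K_\pm^Tu=0$ and $\Omega_\pm u=m^2u$, then

$$
A_3=0,\qquad \eta=-\frac{\Lambda_\pm+ik}{E}\,u\,e^{ikz}. \tag{21}
$$

This matrix is unitary on the scalars of mass $m$, because $\Lambda_\pm^2+k^2=E^2$ there. Finally, $\tau_{1,2}=\xi e^{ikz}$ describes the other two polarizations of the gauge boson $\xi$, whether or not it is massive.

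The time-averaged energy flux following from (6) is $\omega/2$ times

$$
\operatorname{Im}\Bigl[\tau_1^\dagger\tau_1'+\tau_2^\dagger\tau_2'+\eta^\dagger(\eta'-KA_3)\Bigr].
$$

By (16) the last term is $\eta^\dagger(E\lambda+\Lambda\eta)$, whose imaginary part is $\operatorname{Im}\lambda^\dagger\lambda'$. Physical flux therefore equals Schrödinger flux. The scattering matrix of the particles is the unitary scattering matrix of (17), multiplied on each scalar leg by the unitary matrix in (21) or its inverse.

## 3 Scattering from the wall

### 3.1 Bound states

The gauge couplings enter $U_\lambda$ only through $KK^T=\sum_a(T^av)(T^av)^T$. Each term is nonnegative and proportional to the square of a coupling. By the min-max principle, the mass of the $n$th $\lambda$ bound state below the continuum is a nondecreasing function of every gauge coupling.

Reference [1] showed that the longitudinal mode of the Abelian Higgs model can have one bound state. There is in fact no upper limit. Fix the scalar mass $m$ in the unbroken phase and the vector mass $M$ in the broken phase. Choose $V=\tfrac12\kappa^2v^2$ on an interval $v_a\le v\le v_b$, with $\kappa^2+e^2v_b^2<\min(m^2,M^2)$.

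On this interval $v'=\kappa v$, so the longitudinal potential is at most $\kappa^2+e^2v_b^2$ over a length $\kappa^{-1}\ln(v_b/v_a)$. As $v_a\to0$ the well keeps its depth and becomes arbitrarily wide.

### 3.2 Conversion at high energy

On each half-line we expand $\lambda$ in the plane waves of the limiting potential, with $z$-dependent coefficients. Variation of constants shows that the coefficients change by a relative amount of order $E^{-1}\int\|U_\lambda-U_\lambda(\pm\infty)\|\,dz$. At $z=0$ the momenta in all channels agree to relative order $E^{-2}$.

The transmission matrix is therefore $1+O(1/E)$ and the reflection matrix is $O(1/E)$. The matrix in (21) reduces to a phase with the same accuracy. A scalar or longitudinal vector $u_-$ consequently emerges as $u_+$ with probability

$$
\lvert u_+^\dagger u_-\rvert^2+O(1/E). \tag{22}
$$

For the $\tau$ modes the corresponding probability is $\lvert\xi_+^\dagger\xi_-\rvert^2+O(1/E)$.

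### 3.3 Matching conditions at a thin wall

A wall is thin when $E$ and the vector masses are small compared with the nonzero scalar masses and the inverse wall thickness. We make this precise by fixing $V$, setting $K=g\hat K$ and $E=g\hat E$, and letting $g\to0$.

We call the null spaces $\mathcal N_\pm$ of $\Omega_\pm$ the light channels. The remaining, heavy, channels are closed. The answer will involve the subspace

$$
\mathcal B=\bigl\{(y(-\infty),\,y(+\infty)) : y\text{ is a bounded solution of (4)}\bigr\}\subset\mathcal N_-\oplus\mathcal N_+. \tag{23}
$$

Bounded zero-energy solutions are known to govern limits of this kind for scalar Schrödinger operators [9]. Here we must also control the heavy channels and the normalizable zero modes of the wall.

Equations (16) form a first-order system for $f=(\eta,\lambda)$:

$$
\eta'=\Lambda\eta+g\bigl(\hat E-\hat K\hat K^T/\hat E\bigr)\lambda,\qquad
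\lambda'=-\Lambda\lambda-g\hat E\eta. \tag{24}
$$

For $z>0$ we write it as $f'=(\mathcal A+\mathcal R(z))f$, with $\mathcal A$ constant and $\mathcal R$ exponentially small. The matrix $\mathcal A$ has a light block of order $g$ and a heavy block with eigenvalues $\pm(m_l^2-E^2)^{1/2}$.

Let $\Pi$ be the spectral projection of $\mathcal A$ that discards the growing heavy modes. Fix $\epsilon>0$ small compared with the heavy masses and the decay rate of $\mathcal R$. For small $g$, the solutions that are $O(e^{\epsilon z})$ are those of

$$
f(z)=e^{\mathcal A(z-z_0)}\Pi f(z_0)+\int_{z_0}^z e^{\mathcal A(z-x)}\Pi\mathcal Rf\,dx-\int_z^\infty e^{\mathcal A(z-x)}(1-\Pi)\mathcal Rf\,dx.
$$

For large $z_0$ the integral operator is a contraction in the norm $\sup e^{-\epsilon z}|f|$, uniformly for complex $g$ in a small disc. These solutions therefore have a basis that is analytic in $g$ in this norm.

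Up to exponentially small terms, each of them is a free light wave $e^{\mathcal Az}d_+$. With $\Pi_0$ the projection on the light block,

$$
d_+=e^{-\mathcal Az_0}\Pi_0f(z_0)+\int_{z_0}^\infty e^{-\mathcal Ax}\Pi_0\mathcal Rf\,dx,
$$

which is also analytic in $g$. The same construction applies for $z<0$. We write $d_\pm=(\eta_\pm,\lambda_\pm)$. These are the values of the asymptotic waves extrapolated to $z=0$.

At $g=0$ the two equations (24) decouple. A solution admissible at both ends is bounded and has limits $d_\pm$. Its component $\eta$ solves (4), while $y\cdot\lambda$ is constant for every $y\in L$. Therefore

$$
(\eta_-,\eta_+)\in\mathcal B,\qquad(-\lambda_-,\lambda_+)\perp\mathcal B. \tag{25}
$$

If $d_\pm=0$, then $\lambda=0$ as in section 2.4, and $\eta$ is a normalizable zero mode. Hence a bounded solution at $g=0$ is determined by $d_\pm$ together with its overlaps $\int y\cdot\eta\,dz$ with the normalizable zero modes $y$.

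Now take a scattering solution at small $g>0$, normalized by $|f(0)|=1$. Its overlaps vanish exactly, because (24) gives $(y\cdot\lambda)'=-E\,y\cdot\eta$.

By analyticity, $f(0)$ lies within $O(g)$ of each of the two admissible subspaces at $g=0$. These are fixed subspaces of a finite-dimensional space, so $f(0)$ also lies within $O(g)$ of their intersection. There is thus a bounded $g=0$ solution $f^0$ with $f-f^0=O(ge^{\epsilon|z|})$ and $d-d^0=O(g)$.

The overlaps of $f^0$ are $O(g)$, while $|f^0(0)|=1+O(g)$. Since $d^0$ and the overlaps determine $f^0$ linearly, $|d^0|$ is bounded away from zero. We conclude that every scattering solution obeys the matching conditions (25) with relative error $O(g)$.

### 3.4 Reflection and transmission matrices

Let $k$ be the matrix of momenta on $\mathcal N_-\oplus\mathcal N_+$. It is positive in open channels and positive imaginary in closed ones, and we suppose that $\hat E$ is not at a threshold. For $x>0$ we write the asymptotic light waves as

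$$
\bigl(-\lambda(-x),\,\lambda(x)\bigr)=k^{-1/2}\bigl(e^{-ikx}c_{\rm in}+e^{ikx}c_{\rm out}\bigr).
$$

For these waves $\eta=-\lambda'/E$. Conditions (25) then say that $k^{1/2}(c_{\rm out}-c_{\rm in})$ lies in $\mathcal B$ and that $k^{-1/2}(c_{\rm out}+c_{\rm in})$ is orthogonal to it.

Let the columns of a real matrix $J$ be a basis of $\mathcal B$. The matrix $J^Tk^{-1}J$ is invertible. Indeed, if $x^\dagger J^Tk^{-1}Jx=0$, the real and imaginary parts force the open and closed components of $Jx$ to vanish. Solving the two conditions gives $c_{\rm out}=\mathcal Sc_{\rm in}$ with

$$
\boxed{\;\mathcal S=1-2k^{-1/2}J\,(J^Tk^{-1}J)^{-1}J^Tk^{-1/2}+O(g).\;} \tag{26}
$$

This has the form of the scattering matrix of a scale-invariant vertex in a quantum graph [9].

The space $\mathcal B$ always contains the pairs $(K_-\alpha,K_+\alpha)$. Suppose that it contains nothing else and that all Goldstone bosons are eaten. We label the channels by $\xi$ as in (8) and define the impedance matrices

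$$
Z_\pm=M_\pm^2\,(E^2-M_\pm^2)^{-1/2}.
$$

For longitudinal bosons incident from the left, (26) gives, up to $O(g)$, the flux-normalized amplitudes

$$
r=1-2Z_-^{1/2}(Z_-+Z_+)^{-1}Z_-^{1/2},\qquad
t=2Z_+^{1/2}(Z_-+Z_+)^{-1}Z_-^{1/2}. \tag{27}
$$

Generators unbroken in both phases are omitted from the inverse. The two mass matrices need not commute.

For the $\tau$ modes, the potential in the scaled coordinate $gz$ differs from a step by a function of $L^1$ norm $O(g)$. Both $\tau$ and $\tau'$ are then continuous in the limit, which gives (27) with $Z_\pm$ replaced by $(E^2-M_\pm^2)^{-1/2}$.

### 3.5 Discussion of results

For one gauge boson, (27) reduces to

$$
r=\frac{M_+^2k_--M_-^2k_+}{M_+^2k_-+M_-^2k_+},
$$

in agreement with the step-wall calculation of [2].

Well above the vector masses, the eigenvalues of $r$ tend to the constants $1-2x$, where $x$ runs over the nonzero roots of

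$$
\det\bigl[M_-^2-x(M_-^2+M_+^2)\bigr]=0. \tag{28}
$$

This extends the reflection plateau of [2] to any gauge group. For incidence from the right, $x$ is replaced by $1-x$. The plateau is absent on both sides only if every root is $1/2$, that is, only if $M_-^2=M_+^2$ as matrices. Equal spectra are not enough.

Equation (27) requires that $\mathcal B$ be generated by gauge rotations. Otherwise the two mass matrices do not determine the scattering, and (26) must be used. Section 4.4 gives a wall for which the step formula predicts no reflection while the reflection is in fact total.

## 4 Application to the two-doublet model

### 4.1 Reduction to two scalar problems

We consider the electroweak theory, with gauge couplings $g_2$ and $g_1$, two doublets and the potential

$$
V=V_1(|\Phi_1|)+V_2(|\Phi_2|)+\rho_1\bigl(|\Phi_1|^2|\Phi_2|^2-|\Phi_1^\dagger\Phi_2|^2\bigr)+\rho_2\bigl(\operatorname{Im}\Phi_1^\dagger\Phi_2\bigr)^2, \tag{29}
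$$

where $\rho_{1,2}>0$. It has walls on which $\Phi_1=(0,v_1)/\sqrt2$ stays at a nonzero minimum of $V_1$, while $\Phi_2=(0,v_2(z))/\sqrt2$ is a monotone wall of $V_2$. The two CP-even scalars decouple. One is free, and the other is the $h$ mode of [1].

The remaining scalars form three two-component sectors. Two are charged, with $(e,\rho)=(g_2/2,\rho_1)$. The third is CP-odd, with $(e,\rho)=(\tfrac12\sqrt{g_1^2+g_2^2},\rho_2)$. Writing $c=ev_1$ and $w=ev_2(z)$, we find in each sector

$$
K=\begin{pmatrix}c\\ w\end{pmatrix},\qquad
\Omega=\frac{\rho}{2e^2}\begin{pmatrix}w^2&-cw\\-cw&c^2\end{pmatrix}+\begin{pmatrix}0&0\\0&w''/w\end{pmatrix}. \tag{30}
$$

The sector contains a longitudinal vector $B$, which is a $W$ or $Z$, and a scalar $H$, which is a charged or CP-odd Higgs boson. The direction of $K$ turns across the wall, so the two mix.

We put $b=w(+\infty)$, $M^2=b^2+c^2$ and $\tan\beta=b/c$. The scalar mass at $+\infty$ is $m_H^2=(\rho/2e^2)M^2$. Until section 4.4 we take $\rho=2e^2$, so that $m_H=M$.

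Since $\mathcal D^\dagger X=0$, we may add $\mathcal D\mathcal D^\dagger X$ to the equation $Q^\dagger QX=E^2X$. With $\nu^2=E^2-c^2$, the resulting equivalent system is

$$
\begin{aligned}
-A_3''+w^2A_3+2w'\eta_2&=\nu^2A_3,\\
-\eta_1''+w^2\eta_1&=\nu^2\eta_1,\\
-\eta_2''+(w^2+w''/w)\eta_2+2w'A_3&=\nu^2\eta_2,\\
A_3'&=c\eta_1+w\eta_2.
\end{aligned} \tag{31}
$$

Direct substitution verifies a first family of solutions,

$$
(A_3,\eta_1,\eta_2)=\frac{(c\tau',\,-\nu^2\tau,\,cw\tau)}{E\nu},\qquad -\tau''+w^2\tau=\nu^2\tau. \tag{32}
$$

Subtracting a member of this family from any solution, we can make $\eta_1=0$. What remains of (31) is the Abelian Higgs system at energy $\nu$. Wherever $w\neq0$, section 2.4 gives its solutions as a second family,

$$
(A_3,\eta_1,\eta_2)=-\frac{(w\sigma,\;0,\;\sigma'+w'\sigma/w)}{\nu},\qquad
-\sigma''+\Bigl(w^2+\frac{2w'^2}{w^2}-\frac{w''}{w}\Bigr)\sigma=\nu^2\sigma. \tag{33}
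$$

By section 2.5, the particle amplitudes far from the wall are

$$
B=-\frac{EA_3}{\sqrt{c^2+w^2}},\qquad H=\frac{c\eta_2-w\eta_1}{\sqrt{c^2+w^2}}.
$$

For $E>M$ we define

$$
k=\sqrt{E^2-M^2},\qquad C=\frac{k\cos\beta}{\nu},\qquad S=\frac{E\sin\beta}{\nu},\qquad C^2+S^2=1. \tag{34}
$$

At $+\infty$ a wave $\tau=e^{\pm ikz}$ has $(B,H)=(\mp iC,S)$, and a wave $\sigma=e^{\pm ikz}$ has $(B,H)=(S,\mp iC)$.

### 4.2 A wall at a first-order transition

Let $V_2$ have degenerate minima at zero and at a nonzero value, so that $w$ rises from $0$ to $b$, with $w'/w\to m$ at $-\infty$. The gauge symmetry is broken on both sides. On the left the vector has mass $c$ and the scalar has mass $\sqrt{c^2+m^2}$.

At $-\infty$ the family (32) is a pure vector and the family (33) is a pure scalar, each with an amplitude of unit modulus. Let $r_\tau$ and $r_\sigma$ be the reflection amplitudes of the two scalar equations for incidence from the right. Write $R=|r|^2$ and $T=1-R$. Decomposing each incident particle into the two families gives table 1.

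| | $B_-$ | $H_-$ | $B_+$ | $H_+$ |
|---|---|---|---|---|
| $B_-$ | $R_\tau$ | $0$ | $C^2T_\tau$ | $S^2T_\tau$ |
| $H_-$ | $0$ | $R_\sigma$ | $S^2T_\sigma$ | $C^2T_\sigma$ |
| $B_+$ | $C^2T_\tau$ | $S^2T_\sigma$ | $\lvert C^2r_\tau-S^2r_\sigma\rvert^2$ | $C^2S^2\lvert r_\tau+r_\sigma\rvert^2$ |
| $H_+$ | $S^2T_\tau$ | $C^2T_\sigma$ | $C^2S^2\lvert r_\tau+r_\sigma\rvert^2$ | $\lvert S^2r_\tau-C^2r_\sigma\rvert^2$ |

*Table 1: Scattering probabilities for $E>M$. Subscripts $\pm$ give the side of the wall. The channel $H_-$ is closed when $\nu<m$. For $E<M$, a particle from the left is totally reflected without conversion.*

For the quartic potential used in [1], $w=\tfrac12b\,(1+\tanh\tfrac12mz)$. The two scalar equations are then those solved there, and

$$
r=\frac{\Gamma(\kappa_0+\kappa_1+\frac12+\gamma)\,\Gamma(\kappa_0+\kappa_1+\frac12-\gamma)\,\Gamma(-2\kappa_1)}{\Gamma(\kappa_0-\kappa_1+\frac12+\gamma)\,\Gamma(\kappa_0-\kappa_1+\frac12-\gamma)\,\Gamma(2\kappa_1)}. \tag{35}
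$$

Here $\gamma=(\frac14+b^2/m^2)^{1/2}$ and $\kappa_1=-ik/m$. The parameter $\kappa_0$ is $-i\nu/m$ for $\tau$. For $\sigma$ it is $(1-\nu^2/m^2)^{1/2}$, taken positive or negative imaginary. The exact solution of [1] is the limit $v_1\to0$ of this one.

### 4.3 The $Z_2$ wall

If $V_2$ is the usual renormalizable double well, then $w=bs$ with $s=\tanh\mu z$. This is a special case of the $Z_2$ wall of the two-doublet model, whose profiles, condensates and fermion scattering are studied in [10].

The first family now sees the potential $-b^2\operatorname{sech}^2\mu z$ at momentum $k$. Its transmission probability is [11]

$$
T=\frac{\sinh^2(\pi k/\mu)}{\sinh^2(\pi k/\mu)+\cos^2\bigl(\pi\sqrt{1/4+b^2/\mu^2}\bigr)}. \tag{36}
$$

The variable $\sigma$ is singular at $z=0$, but the second family can be written regularly in terms of the same function $\tau$:

$$
(A_3,\eta_1,\eta_2)=-\frac{\bigl(b(\nu^2s\tau+\mu\tau'),\;0,\;\nu^2\tau'-\mu k^2s\tau\bigr)}{\nu\sqrt{\nu^4+\mu^2k^2}}. \tag{37}
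$$

To verify this we use $s'=\mu(1-s^2)$, $\tau''=(b^2s^2-\nu^2)\tau$ and $\nu^2=k^2+b^2$. These give

$$
A_3'=w\eta_2,\qquad w\eta_2'-w'\eta_2=(w^2-\nu^2)A_3.
$$

The two relations imply the first of equations (31), and differentiating the second relation gives the third.

Let $\theta=\arg(\nu^2+i\mu k)$. Consider a wave $\tau=e^{i\varsigma kz}$, with $\varsigma=\pm1$, on the side $s=\pm1$. The families (32) and (37) have, respectively,

$$
(B,H)=(-i\varsigma C,\;sS)\qquad\text{and}\qquad (B,H)=e^{is\varsigma\theta}\,(sS,\;-i\varsigma C).
$$

A unit vector wave incident from the left is therefore $iC$ times the first family plus $-Se^{i\theta}$ times the second. Both families have the transmission and reflection amplitudes $t$ and $r$ of $\tau$. The transmitted and reflected particle amplitudes are $t$ and $-r$ times

$$
(B,H)=\bigl(C^2-S^2e^{2i\theta},\;\;iCS(1+e^{2i\theta})\bigr).
$$

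A longitudinal $W$ or $Z$ is thus transmitted with probability (36). Whether it is transmitted or reflected, it converts into a Higgs boson with probability $4C^2S^2\cos^2\theta$, that is,

$$
\boxed{\;P_{\rm conv}=\frac{k^2E^2\sin^22\beta}{(k^2+M^2\sin^2\beta)^2+\mu^2k^2}.\;} \tag{38}
$$

At high energy this tends to $\sin^22\beta$, as (22) requires.

### 4.4 The limit of stability

The wall of section 4.2 is stable, because the first matrix in $\Omega$ is nonnegative and $w$ has no zero. For the $Z_2$ wall we restore a general $m_H$, put $\zeta=\tan\beta$, and consider

$$
\Lambda_0=\mu\begin{pmatrix}-\zeta^2s&\zeta\\ \zeta&-s\end{pmatrix}. \tag{39}
$$

Multiplication shows that $\Lambda_0'+\Lambda_0^2$ is the matrix $\Omega$ of (30) when $m_H\cos^2\beta=\mu$. At that value $q=\int|\eta'-\Lambda_0\eta|^2dz\ge0$, and $q$ increases with $m_H$.

The solutions of $y'=\Lambda_0y$ are spanned by $K$ and the bounded vector

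$$
y_1=\mu\zeta\int_0^z\operatorname{sech}^{1+\zeta^2}(\mu x)\,dx,\qquad y_2=\zeta sy_1+\operatorname{sech}^{1+\zeta^2}(\mu z). \tag{40}
$$

Since $cy_2-wy_1\neq0$, a cut-off copy of (40) makes $q$ negative for any smaller $m_H$. The sector is therefore stable exactly when

$$
m_H\cos^2\beta\ge\mu. \tag{41}
$$

In particular, (38) describes a stable wall whenever $M_W\cos^2\beta\ge\mu$.

The case of equality provides an independent check. For $\beta=\pi/4$ and $m_H=M=2\mu$, equations (17) and (39) give

$$
U_\lambda=\operatorname{diag}\bigl(4\mu^2,\;4\mu^2-2\mu^2\operatorname{sech}^2\mu z\bigr).
$$

The two entries are reflectionless, with transmission amplitudes $1$ and $(k+i\mu)/(k-i\mu)$. The Goldstone directions are $(1,\pm1)/\sqrt2$, so the conversion probability is $k^2/(k^2+\mu^2)$. Equations (36) and (38) give the same answers.

The case of equality also supplies the example promised in section 3.5. We hold $V$ fixed at $m_H\cos^2\beta=\mu$ and send the gauge couplings to zero. The first component of (40) has opposite nonzero limits at the two ends, whereas that of $K$ is constant. Hence $\mathcal B=\mathcal N_-\oplus\mathcal N_+$, and (26) gives $\mathcal S=-1+O(g)$. Longitudinal bosons are totally reflected in this limit, although their mass is the same on both sides.

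## 5 Conclusion

We have reduced boson scattering from a stable wall in an arbitrary gauge theory to the two equations (17). The potential $U_\lambda$ is the partner potential of the ungauged scalar theory plus the Goldstone mass matrix $KK^T$. This is an exact form, valid at every energy and throughout the wall, of the equivalence between Goldstone bosons and longitudinal vectors. Stability is necessary for the construction as well as sufficient, since a regular real symmetric solution of (11) makes $q$ the integral of a square.

For general walls we have closed forms in the high-energy and thin-wall limits. At intermediate energies (17) will usually have to be integrated numerically, and the solutions of section 4 can serve as tests. Because the internal modes are complete and nonsingular, they also provide a basis for extending calculations of transition radiation and friction to theories with several Higgs multiplets.
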